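# Streaming verification of triangle counts at the matrix multiplication exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Chakrabarti, Ghosh and Thaler showed that a streaming verifier with space $\tilde O(n^\sigma)$, $0<\sigma<1$, can verify the exact number of triangles in an $n$-vertex graph from a proof of length $\tilde O(n^{3-2\sigma})$. We reduce the exponent to the rectangular matrix multiplication exponent $\omega(1-\sigma,1,1-\sigma)\le(3-\sigma)^2/4$. At space $\sqrt n$, the proof shrinks from $n^2$ to $n^{1.5625+\varepsilon}$, against a lower bound of $n^{1.5}$.

We also prove lower bounds for algebraic verifiers. Whenever our exponent is below 2, it is optimal among algebraic verifiers that keep a linear sketch and $n^{o(1)}$ nonlinear registers. General algebraic verifiers attain help × space $=n^{2+o(1)}$ for every $\sigma$ if and only if $\omega=2$. Finally, we give an optimal scheme for weighted shortest paths.

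## 1. Introduction

### The model

A multigraph on $[n]$ arrives as a stream of updates $(u_j,u'_j,\Delta_j)$ with $u_j\ne u'_j$. Each update adds the integer $\Delta_j$ to the multiplicity of $\{u_j,u'_j\}$. Multiplicities are bounded in absolute value by $M=n^{O(1)}$. If $G$ is the final adjacency matrix, the triangle count is
$$T=\sum_{\{u,u',w\}}G(u,u')\,G(u,w)\,G(u',w).$$

In an *$(h,v)$-scheme* [CCMT14], a verifier with private coins and $O(v)$ bits of memory reads the stream and then an $O(h)$-bit proof, also called the help. Some proof must make it output $T$ with probability at least $2/3$. No proof may make it output a wrong value, rather than reject, with probability above $1/3$. We write $[h,v]$ for $(\tilde O(h),\tilde O(v))$, where the tilde hides polylogarithmic factors.

### Previous results

In this list $ts=n$.

- Chakrabarti, Cormode, McGregor and Thaler [CCMT14] gave an $[n^2,1]$-scheme and $[h,v]$-schemes for $hv=n^3$. They proved that every scheme has $hv=\Omega(n^2)$.
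- Thaler [Tha16] gave an $[n,n]$-scheme.
- Chakrabarti and Ghosh [CG19] gave $[t^3,s^2]$-schemes.
- Chakrabarti, Ghosh and Thaler [CGT20] gave optimal $[t,ns]$-schemes for space at least $n$. For space below $n$ they gave $[nt^2,s]$-schemes (their Theorem 2.1).

To my knowledge these are still the best bounds for general graphs. At space $n^\sigma$, the best known help exponent is therefore $\min\{2,3-2\sigma\}$. No subquadratic exponent was known for $\sigma\le1/2$.

### New results

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix over $\mathbb C$, and let $\omega=\omega(1,1,1)$. Put
$$\eta(\sigma)=\omega(1-\sigma,\,1,\,1-\sigma).$$

**Theorem 1.** Fix $0<\sigma<1$ and $\varepsilon>0$. Triangle counting has an $[n^{\eta(\sigma)+\varepsilon},n^\sigma]$-scheme with perfect completeness and soundness error at most $1/n$. The verifier performs $O(\log n)$ field operations per update.

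Splitting the product into square blocks gives $\eta(\sigma)\le1+(\omega-1)(1-\sigma)$. So the bound $\omega<2.372$ [VXXZ24] already improves $[nt^2,s]$ to $[nt^{1.372},s]$.

A stronger bound comes from Uznański [Uzn26, Corollary 1.2], who extended OpenAI's proof of $\omega\le9/4$ [Ope26a]; see also [ABZ26]. It states that
$$\omega(1,k,1)\le1+k+\frac1{4k}\qquad(k\ge1/2).\tag{1}$$
Taking $k=1/(1-\sigma)$ and rescaling gives
$$\eta(\sigma)\le\frac{(3-\sigma)^2}4=(2-\sigma)+\frac{(1-\sigma)^2}4.\tag{2}$$
This is a polynomial improvement for every $\sigma$ with $3-2\sqrt2\approx0.1716<\sigma<1$. The exponent's excess over the lower bound $2-\sigma$ falls from $1-\sigma$ to $(1-\sigma)^2/4$.

| Space exponent $\sigma$ | Previous help exponent | This paper | Lower bound for all schemes |
|---|---|---|---|
| 0.25 | 2 | 1.891 | 1.75 |
| 0.5 | 2 | 1.5625 | 1.5 |
| 0.75 | 1.5 | 1.266 | 1.25 |
| 0.9 | 1.2 | 1.1025 | 1.1 |

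The second theorem concerns the remaining gap. In an *algebraic $(h,v,\ell)$-scheme*, defined in Section 4.1, the proof consists of $h$ complex numbers and the verifier uses arithmetic and equality tests. It has $v$ registers, of which at most $\ell$ depend nonlinearly on the stream. The schemes listed above and the scheme of Theorem 1 are all algebraic with $\ell=O(1)$.

**Theorem 2.** Every algebraic $(h,v,\ell)$-scheme for triangle counting with $h\le n^2/2000$ satisfies the following.

- (a) If $v=O(n^\sigma)$ for a fixed $0<\sigma<1$, then $h\ell=\tilde\Omega(n^{\eta(\sigma)})$.
- (b) For any $\ell$, we have $h\,v^{(\omega+1)/2}=\tilde\Omega(n^\omega)$.

Hence the optimal help exponent of algebraic schemes with $\ell=n^{o(1)}$ is exactly $\min\{2,\eta(\sigma)\}$. General algebraic schemes attain help exponent $2-\sigma$ for all $\sigma\in(0,1)$ if and only if $\omega=2$.

Theorem 2 is a lower bound in a restricted model. It does not apply to arbitrary bit-level schemes.

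A recent preprint [Ope26b] states that $\omega=9/4$, and [VW26] announces that the rectangular bounds are also tight. I have not checked these claims, and Theorems 1 and 2 do not use them. If (1) is tight, the exact exponent in Theorem 2 is $\min\{2,(3-\sigma)^2/4\}$. The square case alone has the following consequence.

**Corollary 3.** Assume $\omega=9/4$. Then every algebraic scheme with $h\le n^2/2000$ has $hv^{3/2}=\tilde\Omega(n^{9/4})$. The space exponent at which subquadratic algebraic proofs become possible lies between $1/6$ and $0.1716$. For every $\sigma$, the exponent $\min\{2,(3-\sigma)^2/4\}$ is within $1/16$ of optimal among all algebraic schemes.

The last result concerns single-source shortest paths. Let $D$ be the largest finite distance and $W$ the largest weight. The schemes of [CGT20] cost $[Dnt,s]$ for unweighted graphs, and $[Dn,Wn]$ when edges arrive with their weights. A short argument removes both $D$ and $W$.

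**Theorem 4.** Suppose a simple digraph is given by insertions and deletions of weighted arcs, with positive integer weights at most $W=n^{O(1)}$. For every $1\le v\le n$, single-source distances streamed by the prover can be verified by an $[n^2/v,v]$-scheme. This is optimal up to polylogarithmic factors.

### Sources of ideas

Theorem 1 uses Thaler's running count of triangles [Tha16], the sharing of one sketch entry among many vertices [CGT20], and sum-check [LFKN92]. Björklund and Kaski [BK16] built proof polynomials from matrix multiplication algorithms in a setting without streaming. The new point here is that any bilinear algorithm for a $t\times n$ by $n\times t$ product can run inside the nonlinear sketch using only $O(n/t)$ registers.

Lemma 8 is similar in spirit to Strassen's compression result [Str88, Proposition 6.4], but is proved directly.

## 2. Facts about tensors

A tensor is a trilinear form. We write $\langle a,b,c\rangle=\sum_{i\le a,\,j\le b,\,k\le c}x_{ij}y_{jk}z_{ki}$. Then
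$$\omega(a,b,c)=\lim_{n\to\infty}\log_n\operatorname{rank}\langle\lceil n^a\rceil,\lceil n^b\rceil,\lceil n^c\rceil\rangle .$$
This function is symmetric and homogeneous of degree one.

Write $S\le S'$ if $S$ is obtained from $S'$ by linear substitutions in its three arguments. Write $S\trianglelefteq S'$ if $S$ is a limit of such tensors; see [BCS97, Chapters 15 and 20]. Both relations are transitive and respect direct sums. A sum of tensors on common spaces is $\le$ their direct sum. We write $k\odot S$ for the direct sum of $k$ copies of $S$.

The lower bound uses Strassen's spectral theorem in the following form.

**Fact ([Str88]).** There is a set $\Sigma\subseteq[0,1]^3$, invariant under permuting coordinates and containing $(1,1,0)$, with two properties.

1. For all $a,b,c\ge0$, $\ \omega(a,b,c)=\max_{(\alpha,\beta,\gamma)\in\Sigma}(a\alpha+b\beta+c\gamma)$.
2. For each $(\alpha,\beta,\gamma)\in\Sigma$ there is a real function $F$ on complex tensors that is additive under direct sums, is monotone under $\trianglelefteq$, and satisfies $F(\langle a,b,c\rangle)=a^\alpha b^\beta c^\gamma$.

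## 3. The scheme: proof of Theorem 1

### A base identity

Let $\tau=1-\sigma$ and $\eta=\eta(\sigma)$. Choose a constant $n_0$ so large that, with $t_0=\lceil n_0^\tau\rceil$, the rank $R$ of $\langle t_0,n_0,t_0\rangle$ satisfies $3R\le n_0^{\eta+\varepsilon}$. A rank decomposition gives complex numbers with
$$\sum_{\rho=1}^R a_\rho(\xi,z)\,b_\rho(\xi',z')\,c_\rho(x,x')=\mathbf 1[\xi=x,\ \xi'=x',\ z=z']\tag{3}$$
for all $\xi,\xi',x,x'\in[t_0]$ and $z,z'\in[n_0]$. Set
$$m=\lceil\log_{n_0}n\rceil,\qquad s=\lceil n/t_0^m\rceil\le\lceil n^\sigma\rceil .$$

### The field

The equations (3) have integer coefficients. By the Nullstellensatz they have a solution in a number field. This solution lies in $\mathbb Z[1/N][\theta]$ for some integer $N$ and some algebraic integer $\theta$, with minimal polynomial $\mu$. None of these depends on $n$.

Take a prime $p=n^{O(1)}$ larger than $N$, $2n^3M^3$ and $3Rmn$. Let $\mu_1$ be an irreducible factor of $\mu$ modulo $p$, and let $\mathbb F=\mathbb F_p[X]/(\mu_1)$. The ring homomorphism $\theta\mapsto X$ carries (3) to $\mathbb F$. Elements of $\mathbb F$ take $O(\log n)$ bits.

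### The proof polynomial

Let $a(Z;\xi,z)\in\mathbb F[Z]$ be the polynomial of degree less than $R$ whose value at $Z=\rho$ is $a_\rho(\xi,z)$. For $\xi\in[t_0]^m$, $z\in[n_0]^m$ and variables $\mathbf Z=(Z_1,\dots,Z_m)$, put
$$\mathbf a(\mathbf Z;\xi,z)=\prod_{i=1}^m a(Z_i;\xi_i,z_i).$$
Define $\mathbf b$ and $\mathbf c$ in the same way. Multiplying $m$ copies of (3) gives
$$\sum_{\rho\in[R]^m}\mathbf a(\rho;\xi,z)\,\mathbf b(\rho;\xi',z')\,\mathbf c(\rho;x,x')=\mathbf 1[\xi=x,\ \xi'=x',\ z=z'].\tag{4}$$

Using digit expansions, fix two injections on the vertex set:
$$u\mapsto z(u)\in[n_0]^m,\qquad u\mapsto(x(u),y(u))\in[t_0]^m\times[s].$$
Let $G_j$ be the adjacency matrix after $j$ updates. For $y\in[s]$, define
$$f_j^y(\mathbf Z)=\sum_{u:\,y(u)=y}\ \sum_{w\in[n]}G_j(u,w)\,\mathbf a(\mathbf Z;x(u),z(w)).$$
Define $g_j^y$ likewise, with $\mathbf b$ in place of $\mathbf a$. The proof polynomial is
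$$P(\mathbf Z)=\sum_j\Delta_j\;\mathbf c(\mathbf Z;x(u_j),x(u'_j))\;f_{j-1}^{y(u_j)}(\mathbf Z)\;g_{j-1}^{y(u'_j)}(\mathbf Z).\tag{5}$$
It has degree less than $3R$ in each variable.

We claim that
$$\sum_{\rho\in[R]^m}P(\rho)=\sum_j\Delta_j\sum_wG_{j-1}(u_j,w)\,G_{j-1}(u'_j,w)=T\quad\text{in }\mathbb F.\tag{6}$$
Expand the $j$th term of (5) into terms containing $G_{j-1}(u,w)\,G_{j-1}(u',w')$, where $y(u)=y(u_j)$ and $y(u')=y(u'_j)$. By (4), summing over $\rho$ keeps exactly the terms with $x(u)=x(u_j)$, $x(u')=x(u'_j)$ and $z(w)=z(w')$. By injectivity, these are the terms with $u=u_j$, $u'=u'_j$ and $w=w'$. This proves the first equality. The second holds because the $j$th summand is the change in the triangle count caused by update $j$.

### The protocol

The verifier draws $r\in\mathbb F^m$ uniformly. It stores the $2s$ values $f^y(r)$ and $g^y(r)$ and one accumulator, all initially zero. It processes an update $(u,u',\Delta)$ as follows.

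1. Add $\Delta\,\mathbf c(r;x(u),x(u'))\,f^{y(u)}(r)\,g^{y(u')}(r)$ to the accumulator.
2. Add $\Delta\,\mathbf a(r;x(u),z(u'))$ to $f^{y(u)}(r)$, and add $\Delta\,\mathbf a(r;x(u'),z(u))$ to $f^{y(u')}(r)$.
3. Repeat step 2 with $g$ and $\mathbf b$ in place of $f$ and $\mathbf a$.

This takes $O(m)$ field operations. At the end of the stream the accumulator holds $P(r)$.

The prover then sends, in lexicographic order, the $(3R)^m$ coefficients of a polynomial $\hat P$ of degree less than $3R$ in each variable. The verifier computes $\hat P(r)$ and $\hat T=\sum_{\rho\in[R]^m}\hat P(\rho)$ as they arrive. A term $\kappa\prod_iZ_i^{e_i}$ contributes $\kappa\prod_ir_i^{e_i}$ to the first value and $\kappa\prod_i\sum_{\rho=1}^R\rho^{e_i}$ to the second.

The verifier rejects if $\hat P(r)\ne P(r)$ or $\hat T\notin\mathbb F_p$. Otherwise it outputs the integer of least absolute value representing $\hat T$.

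### Analysis

If $\hat P=P$, the output is $T$, by (6) and because $|T|<p/2$. If $\hat P\ne P$, the Schwartz–Zippel lemma bounds the acceptance probability by $3Rm/|\mathbb F|\le1/n$.

The verifier stores $2s+O(m)$ field elements. The proof has $(3R)^m\le(n_0n)^{\eta+\varepsilon}=O(n^{\eta+\varepsilon})$ field elements. ∎

## 4. The lower bound

### 4.1 Algebraic schemes

Fix $n$ and the sequence of vertex pairs named by the updates. Treat the increments $\Delta_j$ as complex inputs, so that $T$ is a polynomial in them. For $1\le\ell\le v$, an *algebraic $(h,v,\ell)$-scheme* provides the following for each such sequence.

- **Proof.** The proof is a vector $\pi\in\mathbb C^h$. Its first coordinate $\pi_1$ is the claimed value of $T$.
- **Computation.** The verifier draws coins from a finite set and runs a finite computation tree that depends on them. The tree uses complex constants, the four arithmetic operations, and tests for equality with zero. It divides only by values that it has tested to be nonzero. Each leaf accepts or rejects.
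- **Memory.** The verifier reads the increments once, in order, and carries only $v$ complex registers from one update to the next. For fixed coins, proof and path in the tree, all but at most $\ell$ of these registers hold affine functions of the increments.
- **Correctness.** Every input has a proof accepted with probability at least $2/3$. Every proof with $\pi_1\ne T$ is accepted with probability at most $1/3$.

The verifier may consult the whole proof at any time, even before the stream. It remembers its coins and all test outcomes for free. Its workspace within an update, and after the stream, is unlimited.

Run over $\mathbb C$, with $r$ drawn from a large finite grid, the protocol of Section 3 is an algebraic $(O(n^{\eta+\varepsilon}),2s+1,1)$-scheme. Sending all of $G$ and checking one linear fingerprint gives an algebraic $(O(n^2),1,1)$-scheme.

### 4.2 A large variety on which the answer is constant

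Let $q=\lfloor n/3\rfloor$, and take disjoint vertex sets $V_1,V_2,V_3$ of size $q$. Consider the stream that lists the pairs in $V_1\times V_2$, then those in $V_2\times V_3$, then those in $V_3\times V_1$. The input is a point
$$X=(A,B,C)\in E=E_1\times E_2\times E_3,\qquad E_i=\mathbb C^{q\times q},$$
and $T(X)=\operatorname{tr}(ABC)$.

Fix an algebraic scheme. Once the proof, the coins and a path are fixed, each value tested on that path is a rational function of $X$. Call these *test functions*.

**Lemma 5.** There are a Zariski-open set $\Omega\subseteq E$, an integer $k\le h$, test functions $g_1,\dots,g_k$, and varieties $\Omega=Y_0\supset Y_1\supset\dots\supset Y_k$ such that:

- all divisions used to compute the $g_j$ are defined throughout $\Omega$;
- $Y_j$ is an irreducible component of $Y_{j-1}\cap\{g_j=0\}$, of dimension $\dim Y_{j-1}-1$;
- $T$ is constant on $Y_k$.

*Proof.* A *pattern* is a choice of one leaf for each coin outcome. Call it accepting if its accepting leaves have total probability at least $2/3$. The pairs $(X,\pi)$ that produce a given pattern form a constructible subset of $E\times\mathbb C^h$.

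By completeness, the projections to $E$ of the finitely many sets with accepting patterns cover $E$. So one of these sets has dimension at least $\dim E$. Its fibre $S\subseteq E$ over some $\pi$ then has dimension at least $\dim E-h$. By soundness, $T=\pi_1$ on $S$.

Fix this pattern and this $\pi$. Let $\Omega$ be the open set on which all values tested with outcome "nonzero" along the chosen paths are defined and nonzero. Then $S$ is the common zero set in $\Omega$ of the test functions with outcome "zero".

Let $Z$ be an irreducible component of $S$ of codimension $k\le h$. Suppose $Y_{j-1}$ is irreducible and strictly contains $Z$. Then $Y_{j-1}\not\subseteq S$, so some test function $g_j$ vanishes on $S$ but not on all of $Y_{j-1}$. Let $Y_j$ be a component of $Y_{j-1}\cap\{g_j=0\}$ containing $Z$. By Krull's principal ideal theorem, the dimension drops by exactly one. After $k$ steps we reach $Y_k=Z$. ∎

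### 4.3 Third derivatives of test functions

For a function $\phi$ holomorphic near $X\in E$, define a tensor on $E_1\times E_2\times E_3$ by
$$\mathcal D\phi(X):(a,b,c)\longmapsto\partial_a\partial_b\partial_c\,\phi(X).$$
Then $\mathcal DT(X)=\langle q,q,q\rangle$ at every $X$. Put
$$Q=\langle v,1,v\rangle\oplus\langle1,v,\ell\rangle .$$

**Lemma 6.** Each $g=g_j$ from Lemma 5 satisfies $\mathcal Dg(X)\le Q$ for all $X\in\Omega$.

*Proof.* If $g$ is tested before any entry of $C$ is read, then $\mathcal Dg=0$.

Otherwise, let $x,y\in\mathbb C^v$ be the register contents after $A$ and after $B$ on the path defining $g$. Near $X$ we have $x=x(A)$, $y=\psi(x,B)$ and $g=\chi(y,C)$, with all three maps holomorphic. Write $\chi_k$ and $\chi_{ik}$ for the partial derivatives of $\chi$ in the $y$-variables. The chain rule gives
$$\partial_a\partial_b\partial_c\,g=\sum_{i,k\le v}(\partial_ay_i)(\partial_by_k)(\partial_c\chi_{ik})+\sum_{k\le v}(\partial_a\partial_by_k)(\partial_c\chi_k).$$
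The first sum is $\le\langle v,1,v\rangle$.

In the second sum the affine registers contribute zero, so at most $\ell$ values of $k$ remain. For each of them,
$$\partial_a\partial_by_k=\sum_{i\le v}(\partial_ax_i)\Big(\partial_b\frac{\partial\psi_k}{\partial x_i}\Big).$$
So the second sum is $\le\langle1,v,\ell\rangle$. ∎

### 4.4 From the variety to a tensor degeneration

Let $\mathcal T_k$ be the set of tensors $S$ on $E_1\times E_2\times E_3$ for which there are subspaces $U_i\subseteq E_i$, each of codimension at most $2k$, with
$$S|_{U_1\times U_2\times U_3}\trianglelefteq k\odot Q.$$
Intersecting subspaces shows that $\mathcal T_j+\mathcal T_k\subseteq\mathcal T_{j+k}$.

The set $\mathcal T_k$ is closed. Indeed, let $S_m\to S$ with $S_m\in\mathcal T_k$. By compactness of the Grassmannians, we may pass to a subsequence on which the orthogonal projections onto the three subspaces converge. Each $S_m$ composed with its projections is $\trianglelefteq k\odot Q$, and this property passes to the limit.

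**Lemma 7.** Take the chain from Lemma 5, and let $0\le j\le k$. Let $\phi$ be holomorphic on a Euclidean open set $O\subseteq\Omega$ and zero on $Y_j\cap O$. Then $\mathcal D\phi(X)\in\mathcal T_j$ for every $X\in Y_j\cap O$.

*Proof.* We use induction on $j$. For $j=0$ we have $\phi=0$.

For the inductive step, write $Y=Y_{j-1}$, $Z=Y_j$, $g=g_j$ and $d=\dim Z$. The variety $Y$ may be singular along $Z$, and $g$ may vanish there to high order. We therefore approximate $Z$ by nearby level sets of $g$.

*Coordinates.* Let $\nu:\tilde Y\to Y$ be the normalization. It is finite, surjective and birational, and $\tilde Y$ is smooth outside a set of codimension at least two. Choose a component $\tilde Z$ of $\nu^{-1}(Z)$ that maps onto $Z$. It has codimension one in $\tilde Y$. At a general point $\tilde X$ of $\tilde Z$:

- both $\tilde Y$ and $\tilde Z$ are smooth;
- the zero set of $g\circ\nu$ is locally $\tilde Z$;
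- $Z$ is smooth at $X=\nu(\tilde X)$, and $\nu:\tilde Z\to Z$ is locally biholomorphic, by generic smoothness.

The resulting points $X$ are dense in $Z$ in the Euclidean topology. Since $\mathcal T_j$ is closed, it suffices to treat one such $X\in O$.

Choose local coordinates $(\zeta,w)\in\mathbb C\times\mathbb C^d$ centred at $\tilde X$, with $\tilde Z=\{\zeta=0\}$. After absorbing a root of a nonvanishing function into $\zeta$, we have $g\circ\nu=\zeta^e$ for some $e\ge1$.

Choose an affine map $L:E\to\mathbb C^d$ with $L(X)=0$ whose linear part is invertible on the tangent space of $Z$ at $X$. Then $(\zeta,L\circ\nu)$ is also a coordinate system at $\tilde X$. So we may assume $L(\nu(\zeta,w))=w$.

*Perturbation.* Define
$$\phi_\zeta(X')=\phi(X')-\phi\big(\nu(\zeta,L(X'))\big).$$
This is jointly holomorphic for $(\zeta,X')$ near $(0,X)$. The function $\phi_\zeta$ vanishes at all points $\nu(\zeta,w)$. Also $\phi_0=\phi$, because $\nu(0,w)\in Z$.

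Take a small $(\zeta_0,w_0)$ with $\zeta_0\ne0$ such that $X'=\nu(\zeta_0,w_0)$ is a smooth point of $Y$. Such points exist arbitrarily close to $(0,0)$, and $\nu$ is a local isomorphism there. On $Y$ near $X'$, the function $\bar g=g-\zeta_0^e$ has a simple zero along $\{\zeta=\zeta_0\}$, and $\phi_{\zeta_0}$ vanishes on that hypersurface.

Hence $\phi_{\zeta_0}/\bar g$ is holomorphic on $Y$ near $X'$. Extend it to a holomorphic function $u$ on a neighbourhood of $X'$ in $E$. Then
$$\phi_{\zeta_0}=u\bar g+\phi',\qquad\text{where }\phi'\text{ vanishes on }Y.$$

*Derivatives.* By induction, $\mathcal D\phi'(X')\in\mathcal T_{j-1}$.

Restrict each $E_i$ to the subspace on which the differentials of $u$ and $\bar g$ at $X'$ both vanish. This subspace has codimension at most two. Since $\bar g(X')=0$, the product rule shows that $\mathcal D(u\bar g)(X')$ equals $u(X')\,\mathcal Dg(X')$ on these subspaces. By Lemma 6, $\mathcal D(u\bar g)(X')\in\mathcal T_1$.

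Thus $\mathcal D\phi_{\zeta_0}(X')\in\mathcal T_j$. Letting $(\zeta_0,w_0)\to(0,0)$ gives $\mathcal D\phi(X)\in\mathcal T_j$. ∎

Apply Lemma 7 to $T$ minus its constant value on $Y_k$. Since $k\le h$, we obtain
$$\langle q,q,q\rangle\in\mathcal T_h.\tag{7}$$

### 4.5 Removing the subspaces

For a triple $U=(U_1,U_2,U_3)$ of subspaces $U_i\subseteq E_i$, let $\mathcal M_U$ be the restriction of $\langle q,q,q\rangle$ to $U_1\times U_2\times U_3$.

**Lemma 8.** If $q\ge2$ and each $U_i$ has codimension at most $q^2/108$, then $\langle q,q,q\rangle\le K\odot\mathcal M_U$ for some $K\le(4\log_2q)^6$.

*Proof.* We first prove the following step.

> If each $U_i$ has codimension at most $\delta q^2$, then there is a triple $U'$ with codimensions at most $54\delta^2q^2$ such that $\mathcal M_{U'}\le64\odot\mathcal M_U$.

Triples of unitary matrices act on $E$ by
$$(A,B,C)\mapsto(P_1AP_2^{-1},\;P_2BP_3^{-1},\;P_3CP_1^{-1}).$$
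This action preserves $\operatorname{tr}(ABC)$, and it is unitary and irreducible on each $E_i$. Let $U^1,\dots,U^4$ be independent Haar-random translates of $U$. Each $\mathcal M_{U^j}$ is isomorphic to $\mathcal M_U$.

Fix $i$, and let $N_j=(U_i^j)^\perp$. Write $\Pi_N$ for the orthogonal projection onto a subspace $N$. By Schur's lemma, $\mathbb E\,\Pi_{N_j}=(\dim N_j/q^2)\,I$. Any two subspaces satisfy $\dim(N\cap N')\le\operatorname{tr}(\Pi_N\Pi_{N'})$. Therefore the quantity
$$\kappa_i=\sum_j\dim N_j-\dim\sum_jN_j=\sum_{j=2}^4\dim\big(N_j\cap(N_1+\dots+N_{j-1})\big)$$
has expectation at most $(1+2+3)\,\delta^2q^2$. Fix translates for which $\kappa_1+\kappa_2+\kappa_3\le18\delta^2q^2$.

Put
$$W_i^j=\bigcap_{l\ne j}U_i^l,\qquad U'_i=\sum_{j=1}^4W_i^j .$$
Consider the map $\Phi=(\Pi_{N_1},\dots,\Pi_{N_4})$ from $E_i$ to the external direct sum $\bigoplus_jN_j$. Its image has codimension $\kappa_i$. The space $\Phi(W_i^j)$ is the intersection of that image with the $j$th summand, so it has codimension at most $\kappa_i$ in that summand.

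It follows that $\Phi(U'_i)$ has codimension at most $4\kappa_i$ in the direct sum, and hence at most $3\kappa_i$ in the image of $\Phi$. Since $U'_i\supseteq\ker\Phi$,
$$\operatorname{codim}U'_i\le3\kappa_i\le54\delta^2q^2 .$$

Choose linear maps $\lambda_i^j:U'_i\to W_i^j$ whose sum over $j$ is the identity on $U'_i$. By trilinearity, $\mathcal M_{U'}$ is the sum of the 64 forms
$$(A,B,C)\mapsto\operatorname{tr}\big(\lambda_1^{j_1}(A)\,\lambda_2^{j_2}(B)\,\lambda_3^{j_3}(C)\big).$$
For each form, choose $l\in[4]\setminus\{j_1,j_2,j_3\}$. Its three factors lie in $U^l_1$, $U^l_2$ and $U^l_3$, so the form is $\le\mathcal M_{U^l}$. This proves the step.

Now start from $\delta=1/108$. Each step squares $54\delta$, which is initially $1/2$. After $m=\lceil\log_2(2\log_2q)\rceil$ steps we have $54\delta\le q^{-2}$, so all three codimensions are zero. The number of copies used is $64^m\le(4\log_2q)^6$. ∎

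### 4.6 Proofs of Theorem 2 and Corollary 3

For large $n$, the hypothesis $h\le n^2/2000$ gives $2h\le q^2/108$. By (7) and Lemma 8,
$$\langle q,q,q\rangle\trianglelefteq Kh\odot\big(\langle v,1,v\rangle\oplus\langle1,v,\ell\rangle\big).$$
By Strassen's theorem, every $(\alpha,\beta,\gamma)\in\Sigma$ therefore satisfies
$$n^{\alpha+\beta+\gamma}\le O(\log^6n)\cdot h\,\big(v^{\alpha+\gamma}+v^\beta\ell^\gamma\big).\tag{8}$$

**Part (a).** Let $\tau=1-\sigma$, and choose a triple with $\tau\alpha+\beta+\tau\gamma=\eta(\sigma)$. Since $\eta(\sigma)\ge1+\tau$ and $\beta\le1$, we have $\alpha+\gamma\ge1\ge\beta$. The bracket in (8) is thus at most $2\ell v^{\alpha+\gamma}$. With $v=O(n^\sigma)$, this gives
$$h\ell=\tilde\Omega\big(n^{\beta+\tau(\alpha+\gamma)}\big)=\tilde\Omega\big(n^{\eta(\sigma)}\big).$$

**Part (b).** Choose a triple with sum $\omega$, ordered so that $\alpha\ge\beta\ge\gamma$. Since $\ell\le v$, the bracket is at most $2v^{\alpha+\gamma}$. Also $2\beta\ge\beta+\gamma\ge\omega-1$, so $\alpha+\gamma=\omega-\beta\le(\omega+1)/2$. Substituting in (8) proves (b).

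**The two consequences.** Part (a) and the two schemes in Section 4.1 give the exact exponent $\min\{2,\eta(\sigma)\}$.

If $\omega=2$, then $\eta(\sigma)=2-\sigma$, and the scheme of Section 3 attains this exponent. If $\omega>2$, then for small $\sigma>0$ we have $\omega-\sigma(\omega+1)/2>2-\sigma$, so part (b) rules it out. ∎

**Proof of Corollary 3.** Take a triple in $\Sigma$ with sum $9/4$. By (1),
$$\alpha+k\beta+\gamma\le1+k+\frac1{4k}\qquad(k\ge1/2),$$
with equality at $k=1$. Comparing derivatives at $k=1$ gives $\beta=3/4$. By symmetry, $\alpha=\gamma=3/4$ as well.

Now (8) gives $hv^{3/2}=\tilde\Omega(n^{9/4})$. In particular $v=\tilde\Omega(n^{1/6})$, while by (2) any space exponent above $3-2\sqrt2$ allows subquadratic help.

The triple $(1,1,0)$ in (8) gives $hv=\tilde\Omega(n^2)$. The exponent $(3-\sigma)^2/4$ exceeds the two lower bounds $9/4-3\sigma/2$ and $2-\sigma$ by $\sigma^2/4$ and $(1-\sigma)^2/4$, respectively. The smaller of these differences is at most $1/16$. ∎

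## 5. Shortest paths: proof of Theorem 4

We check the classical shortest-path certificate with a single sum-check, using the vertex shaping of [CG19, CGT20]. Trabelsi [Tra26] verifies vertex potentials for maximum flow in a related way.

**The certificate.** For each vertex $u$ in order, the prover sends a claimed distance $d(u)\in\{0,\dots,nW,\infty\}$ and a parent $\operatorname{par}(u)$. The verifier checks that the source has $d=0$. It also counts the number $N_0$ of other vertices with finite $d$.

Call an arc $(u,u')$ of weight $w$ *violating* if $d(u')>d(u)+w$. Call it a *witness* if $u=\operatorname{par}(u')$ and $d(u')=d(u)+w<\infty$. Each vertex has at most one incoming witness, and the source has none. Hence the equation
$$\#\text{witnesses}-\#\text{violating arcs}=N_0\tag{9}$$
holds exactly when no arc is violating and each of the $N_0$ vertices has a witness.

If no arc is violating, then $d$ is at most the true distance. If each of the $N_0$ vertices has a witness, then following witnesses backwards strictly decreases $d$ and ends at the source, so $d$ is at least the true distance. Conversely, the true distances and a shortest-path tree satisfy (9). It therefore suffices to verify (9).

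**The sum-check.** Let $\lambda(u)$ be the bit string encoding $(u,d(u),\operatorname{par}(u))$. Let $e(u,u')$ be the binary expansion of the arc's weight, or zero if the arc is absent. Inserting or deleting an arc adds or subtracts this bit vector.

The left side of (9) is $\sum_{u,u'}\varphi(\lambda(u),\lambda(u'),e(u,u'))$, where $\varphi$ is an explicit function of $b=O(\log n)$ bits that vanishes when $e=0$. Work over a prime field of polynomial size exceeding $10bn^2$. The multilinear extension $\tilde\varphi$ can be evaluated in polylogarithmic space by enumerating $\{0,1\}^b$.

Put $s=\lceil\sqrt v\rceil$ and $t=\lceil n/s\rceil$. Write vertices as pairs $(x,y)\in[t]\times[s]$, padding with isolated vertices whose labels are zero. Interpolate each bit of $\lambda$ and $e$ in the $x$-coordinates, with degree less than $t$, and define
$$P(X,X')=\sum_{y,y'\in[s]}\tilde\varphi\big(\tilde\lambda(X,y),\ \tilde\lambda(X',y'),\ \tilde e(X,y,X',y')\big).$$
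This polynomial has degree at most $bt$ in each variable. Its sum over $[t]^2$ is the left side of (9).

For private random $r,r'$, the verifier maintains all values $\tilde e(r,y,r',y')$ during the stream. It maintains all $\tilde\lambda(r,y)$ and $\tilde\lambda(r',y)$ while reading the labels. These are $O(bs^2)=\tilde O(v)$ linear sketches, and they determine $P(r,r')$.

The prover then sends the coefficients of a polynomial claimed to equal $P$. The verifier checks its value at $(r,r')$ and checks that its sum over $[t]^2$ is $N_0$. A wrong polynomial passes with probability at most $2bt/(10bn^2)<1/3$. The total help is $\tilde O(n+t^2)=\tilde O(n^2/v)$.

**Optimality.** Encode $\Theta(n^2)$ bits as arcs from one side of a bipartite graph to the other. Then insert one arc from the source to a left vertex $i$. A right vertex $j$ has finite distance exactly when bit $(i,j)$ is 1. The lower bound for INDEX [CCMT14] gives $hv=\Omega(n^2)$. ∎

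## 6. What remains open

Two gaps remain for triangle counting. First, I do not know whether the factor $\ell$ can be removed from Theorem 2(a). Second, for unrestricted schemes the best lower bound is still $hv=\Omega(n^2)$. By Theorem 1, improving it polynomially for any fixed $0<\sigma<1$ would itself prove $\omega>2$.
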